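\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\title[]{Global branching laws by unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\begin{abstract}
Let $G\subseteq G'$ be complex semisimple groups. Sepp\"anen's theorem on
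global branching laws states that the branching cone of $(G,G')$ is the
pseudo-effective cone of a GIT quotient $Y$ of the flag variety of
$G\times G'$, that $Y$ is a Mori dream space, and that the global Okounkov
body of $Y$ computes asymptotic multiplicities. The first assertion is false
for some pairs. We give a short proof of a corrected theorem, which holds for
all pairs and yields the three assertions for every pair for which the first
one is true.

The proof rests on factoring invariant sections into primes. It uses no moment
maps, no stabilizers, no descent criterion and no results on variation of GIT
quotients.
\end{abstract}

\maketitle

\section{Introduction}

Let $G'\neq\{1\}$ be a connected complex semisimple group, and let
$G\subseteq G'$ be a connected semisimple subgroup. For dominant integral
weights $\mu$ and $\lambda$, let $W_\mu$ and $V_\lambda$ be the corresponding
irreducible representations of (the simply connected covers of) $G$ and $G'$.
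The branching problem asks for the multiplicities
$\dim\Hom_G(W_\mu,V_\lambda)$.

Let $X$ be the flag variety of $G\times G'$. The Borel--Weil theorem attaches
to $\nu=(\mu,\lambda)$ a line bundle $L_\nu$ on $X$ with
\begin{align*}
H^0(X,L_\nu)^G=\Hom_G(W_\mu,V_\lambda).
\end{align*}
By a \emph{GIT quotient} of $X$ we mean a nonempty quotient
$X^{ss}(L)/\!/G$ with $L$ ample. Following Sepp\"anen (\cite{S14}), we call a
GIT quotient $Y$ \emph{universal} if each line bundle $L$ on $X$ admits an
integer $m\geq 1$ and a line bundle $L_0$ on $Y$ with
\begin{align*}
H^0(X,L^{km})^G\cong H^0(Y,L_0^k),\quad k\geq 1.
\end{align*}
(If $Y$ is a point, we exclude the $L$ for which all the spaces on the left
vanish.)

The pairs $(\mu,\lambda)$ of nonzero multiplicity generate a lattice $M$ and a
closed convex cone $\Gamma=\Gamma(G,G')\subseteq M_\R$, the \emph{branching
cone}. Interiors of subsets of $\Gamma$ are taken in $M_\R$. The main theorem
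of \cite{S14} asserts, for every pair $(G,G')$, the existence of a universal
quotient $Y$ which is a Mori dream space, whose pseudo-effective cone $\Eff(Y)$
is linearly isomorphic to $\Gamma$, and whose global Okounkov body has the
asymptotic multiplicities as the volumes of its fibres.

Taken literally, this statement is false. Let $G=SL_2$ be the diagonal of
$G'=SL_2\times SL_2$. By the Clebsch--Gordan rule, $W_a$ occurs once in
$V_{(b,c)}$ if $a,b,c$ satisfy the triangle inequalities and have even sum,
and does not occur otherwise. Thus $\Gamma$ has dimension three, whereas every
GIT quotient is a point. The step which fails is \cite[Prop.~4.1]{S14}, since
here every unstable locus is a divisor. Moreover, the multiplicities at the
multiples of $(1,1,1)$ alternate between $0$ and $1$, so limits have to be
taken within $M$.

We prove the following corrected theorem. It makes no assumption on the pair,
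and it contains the theorem of \cite{S14} for every pair for which the latter
is true.

\begin{thm}\label{T: main}
There exist a GIT quotient $Y$ of $X$, of dimension $n$, say, and a closed
convex cone $\Delta\subseteq\R^n\times\Gamma$ with surjective projection
$p:\Delta\to\Gamma$, which have the following properties.
\smallskip

\noindent (i) If $\nu=(\mu,\lambda)$ is a rational interior point of $\Gamma$,
then
\begin{align*}
\lim_{k\to\infty,\ k\nu\in M}
\frac{\dim\Hom_G(W_{k\mu},V_{k\lambda})}{k^n}=\Vol_n(p^{-1}(\nu)),
\end{align*}
and this number is finite and positive.
\smallskip

\noindent (ii) There is a surjective linear map $\sigma:\Gamma\to\Eff(Y)$ such
that the closure of $(\id\times\sigma)(\Delta)$ is the global Okounkov body of
$Y$ for an admissible flag. If $\Gamma$ is linearly isomorphic to the
pseudo-effective cone of at least one GIT quotient of $X$, then $\sigma$ is a
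linear isomorphism, and $\id\times\sigma$ identifies $\Delta$ with this global
Okounkov body.
\smallskip

\noindent (iii) The variety $Y$ is a universal quotient and a Mori dream
space.
\end{thm}

The terms omitted from the limit in (i) are zero whenever they are defined.
Proposition \ref{P: criterion} expresses the condition in (ii) through the
degrees of generators of the ring of invariants.

We now describe the closest earlier work. The proof in \cite{S14} combines
Kempf's descent criterion, studied through moment maps, with the chamber
decomposition from variation of GIT. Sepp\"anen and Tsanov (\cite{ST}) pointed
out that the construction presupposes a \emph{movable chamber}: a
full-dimensional GIT class whose semistable points are stable and whose
unstable locus has codimension at least two. They gave examples without such
chambers, and stated the identification of the cones under the assumption that
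one exists. This assumption implies the condition in (ii).

That quotients tend to be Mori dream spaces goes back to Hu and Keel
(\cite[Thm.~2.3]{HK}), and B\"aker (\cite{B11}) showed that finite generation
of the Cox ring passes to good quotients. Maslovari\'c (\cite{Mas}) determined
the Picard number and the pseudo-effective cone in the presence of unstable
divisors, using variation of GIT and the exact sequences of \cite{KKV}. Our
Theorem \ref{T: MDS} is in substance a case of his result, and we claim only
its direct proof.

The tools for that proof are borrowed. Unique factorization of invariants of a
semisimple group is classical (\cite[Thm.~3.17]{PV}). The description
\eqref{E: ss} of semistability by cones is that of Berchtold--Hausen
(\cite{BH06}) and Arzhantsev--Hausen (\cite{AH}). Monomial charts, and the
intersection of cones in Proposition \ref{P: criterion}, are familiar from the
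theory of bunched rings (\cite{BH07}). We apply these ideas on $X$ itself,
where descent and $\Q$-factoriality take a few lines each. We then replace the
search for a movable chamber by the choice of a generic linearization with the
fewest unstable divisors. The fact that this choice always gives a universal
quotient appears to be new. A related notion of maximal quotient, for torus
actions, is studied in \cite{BBS}.

Finally, the lattice point count behind (i) is Okounkov's (\cite{Ok96}), and
is based on a lemma of Khovanskii (\cite{Kh}). It was developed in \cite{KK12}
and \cite{LM09}; for other uses of valuations in the study of multiplicities
see \cite{KK10} and \cite{Man}. We include the argument in full. Apart from
textbook facts, we quote only the characterization of Mori dream spaces by
their Cox rings, as \cite{S14} does, and the basic properties of the valuation
of a flag.

Section 2 introduces the prime generators of the ring of invariants, and
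Section 3 uses them to describe line bundles and divisors on a generic
quotient. In Section 4 we prove that such quotients are Mori dream spaces, and
select $Y$ among them. Section 5 constructs $\Delta$ and completes the proof.

\section{Preliminaries}

We first note that interior points of $\Gamma$ are regular dominant. Each
$V_\lambda$ contains some $W_\mu$. Each irreducible representation of $G$
occurs in some $V_\lambda$, because the restriction $\C[G']\to\C[G]$ is
surjective. Hence no simple coroot of $G\times G'$ vanishes identically on
$\Gamma$. Being nonnegative on $\Gamma$, the simple coroots are positive on
its interior.

From now on we let the groups act through their simply connected covers. We
identify $\Pic(X)$ with the weight lattice in such a way that
$H^0(X,L_\nu)=W_\mu^*\otimes V_\lambda$ for dominant $\nu=(\mu,\lambda)$. The
other $L_\nu$ have no nonzero sections, and the ample ones are those with
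$\nu$ regular dominant. The domain $\bigoplus_\nu H^0(X,L_\nu)$ has
irreducible graded pieces, so it is generated by the pieces of fundamental
weight. By Hilbert's finiteness theorem,
\begin{align*}
R:=\bigoplus_{\nu\in M}R_\nu,\qquad R_\nu:=H^0(X,L_\nu)^G,
\end{align*}
is finitely generated as well. We put $R_\nu=0$ for $\nu\notin M$. Call a
nonzero homogeneous element of $R$ \emph{prime} if its divisor on $X$ is a
prime divisor.

\begin{lemma}\label{L: factor}
Every nonzero homogeneous $s\in R$ is a scalar multiple of a product of prime
elements of $R$.
\end{lemma}

\begin{proof}
Since $G$ is connected, it preserves each component $E$ of the divisor of $s$.
It therefore preserves the line spanned by a section of $\Oh_X(E)$ with
divisor $E$. This section is invariant, as $G$ has no nontrivial characters.
A suitable product of these sections has the same divisor as $s$.
\end{proof}

We may thus fix prime generators $f_1,\ldots,f_r$ of $R$ with distinct
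divisors $E_1,\ldots,E_r$. Their degrees $w_1,\ldots,w_r$ generate the lattice
$M$ and the cone $\Gamma$. For $b\in\Z^r$ we write $f^b=\prod_i f_i^{b_i}$.

A rational regular point $\eta\in\Gamma$ defines the GIT quotient
\begin{align*}
\pi:X^{ss}(\eta)\to Y(\eta):=\Proj\bigoplus_{k\geq 0}R_{k\eta}.
\end{align*}
Here $X^{ss}(\eta)$ is the union of the sets $X_s=\{s\neq 0\}$, for
$s\in R_{k\eta}$ and $k\geq 1$, and $X_s$ is the preimage of the basic open
set $Y(\eta)_s$. The variety $Y(\eta)$ is normal and projective, $\pi$ is a
surjective categorical quotient, and $(\pi_*\Oh)^G=\Oh_{Y(\eta)}$
(cf.\ \cite[Ch.~1]{MFK}). As $R_{k\eta}$ is spanned by monomials in the $f_i$,
we have
\begin{align}
x\in X^{ss}(\eta)\iff\eta\in\cone(w_i\mid f_i(x)\neq 0).\label{E: ss}
\end{align}
Put
\begin{align*}
\Gamma_j:=\cone(w_i\mid i\neq j),\qquad
J(\eta):=\{j\mid\eta\notin\Gamma_j\}.
\end{align*}
Applying \eqref{E: ss} to a general point of a prime divisor, we see that the
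prime divisors contained in $X\setminus X^{ss}(\eta)$ are exactly the $E_j$
with $j\in J(\eta)$.

\begin{defin}
A rational point $\theta\in\Gamma$ is \emph{generic} if it lies in no proper
subspace of $M_\R$ spanned by some of the $w_i$.
\end{defin}

Generic points are dense in $\Gamma$. If a generic point lies in the cone
generated by some of the $w_i$, then these $w_i$ span $M_\R$, and the point is
interior to that cone. In particular, generic points are regular.

We also fix an integer $q\geq 1$ such that $qM\subseteq\sum_{i\in I}\Z w_i$
whenever the $w_i$, $i\in I$, span $M_\R$. It exists because only finitely
many subgroups are involved, each of finite index in $M$.

\section{Descent of line bundles to generic quotients}

In this section $\theta$ is any generic point. We abbreviate
$X^{ss}=X^{ss}(\theta)$, $Y=Y(\theta)$ and $J=J(\theta)$, and we put
$h:=\prod_{j\in J}f_j$. For $\nu\in qM$ consider the sheaf
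\begin{align*}
\sL_\nu:=\bigl(\pi_*(L_\nu|_{X^{ss}})\bigr)^G
\end{align*}
on $Y$.

\begin{prop}\label{P: descent}
(i) Each $\sL_\nu$ is a line bundle, and the natural maps
$\pi^*\sL_\nu\to L_\nu|_{X^{ss}}$ and
$\sL_\nu\otimes\sL_{\nu'}\to\sL_{\nu+\nu'}$ are isomorphisms.
\smallskip

\noindent (ii) We have $H^0(Y,\sL_\nu)=R[1/h]_\nu$.
\end{prop}

\begin{proof}
The variety $Y$ is covered by the sets $Y_u$, where $u$ is a monomial in the
$f_i$ of degree $k\theta$, $k\geq 1$. Since $\theta$ is generic, the degrees
of the $f_i$ occurring in $u$ span $M_\R$. By the choice of $q$, some Laurent
monomial $e_\nu$ in these $f_i$ has degree $\nu$. It is an invariant section
of $L_\nu$ without zeros on $X_u=\pi^{-1}(Y_u)$. Over $Y_u$ we therefore have
$\sL_\nu=e_\nu\cdot(\pi_*\Oh)^G=e_\nu\cdot\Oh_Y$, and likewise
$\sL_{\nu+\nu'}=e_\nu e_{\nu'}\cdot\Oh_Y$. This gives (i).

An invariant section of $L_\nu$ over $X^{ss}$ can have poles only along the
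$E_j$, $j\in J$. Its product with a high power of $h$ is thus regular on $X$,
and lies in $R$. Conversely, $h$ has no zeros on $X^{ss}$. This gives (ii).
\end{proof}

\begin{prop}\label{P: divisors}
Every prime divisor $Z\subseteq Y$ is the zero set of a section of some
$\sL_\nu$ with $\nu\in\Gamma\cap qM$. In particular, $Y$ is $\Q$-factorial.
\end{prop}

\begin{proof}
Choose a nonzero $s\in R_{k\theta}$, $k\geq 1$, vanishing on $Z$, and write it
as a product of primes $g_1\cdots g_m$ by Lemma \ref{L: factor}. Each $g_i^q$
is a nonzero section of some $\sL_\nu$ with $\nu\in\Gamma\cap qM$. Its zero
set $Z_i\subsetneq Y$ equals $\pi(\{g_i=0\}\cap X^{ss})$, and so is
irreducible or empty. The closed sets $Z_i$ cover $Z$. Hence one of them
contains $Z$, and then equals $Z$ for reasons of dimension.
\end{proof}

\section{A universal Mori dream space quotient}

We keep the notation of Section 3. The homomorphism $\nu\mapsto\sL_\nu$
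extends to a linear map
\begin{align*}
\sigma:M_\R\to\Pic(Y)_\R,
\end{align*}
defined over $\Q$. Recall from \cite[Prop.~2.9]{HK} that a normal
$\Q$-factorial projective variety $Y$ with $\Pic(Y)_\Q=N^1(Y)_\Q$ is a Mori
dream space if and only if its Cox ring
\begin{align*}
\bigoplus_{m\in\Z^\rho}H^0(Y,A_1^{m_1}\otimes\cdots\otimes A_\rho^{m_\rho})
\end{align*}
is finitely generated. Here $A_1,\ldots,A_\rho$ are line bundles forming a
basis of $\Pic(Y)_\Q$, the choice of which does not affect finite generation.

\begin{thm}\label{T: MDS}
Let $\theta$ be any generic point.
\smallskip

\noindent (i) The map $\sigma$ is surjective, and the $w_j$, $j\in J$, form a
basis of its kernel.
\smallskip

\noindent (ii) We have $\Pic(Y)_\Q=N^1(Y)_\Q$ and $\sigma(\Gamma)=\Eff(Y)$.
\smallskip

\noindent (iii) The variety $Y$ is a Mori dream space.
\end{thm}

\begin{proof}
(i) Surjectivity follows from Proposition \ref{P: divisors}. If $\sL_\nu$ is
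trivial, then so is $L_\nu|_{X^{ss}}$. Hence $L_\nu$ is the line bundle of a
divisor supported on the $E_j$, $j\in J$, that is,
$\nu\in\sum_{j\in J}\Z w_j$. Conversely, $f_j^q$ trivializes $\sL_{qw_j}$ for
$j\in J$. An integral relation $\sum_{j\in J}b_jw_j=0$ gives an element
$\prod_{j\in J}f_j^{b_j}$ of $H^0(Y,\Oh_Y)=\C$. Its divisor $\sum b_jE_j$ is
then zero, so all $b_j$ vanish.

(ii) Each $\sL_{qw_i}$ has the section $f_i^q$. Together with Proposition
\ref{P: divisors}, this shows that the cone generated in $\Pic(Y)_\R$ by the
effective divisors is $\sigma(\Gamma)$, which is rational polyhedral and hence
closed. It remains to show that a numerically trivial Cartier divisor $D$ is
zero in $\Pic(Y)_\Q$. If $A$ is ample, then so is $D+A/k$ for every $k\geq 1$.
Letting $k\to\infty$, we get $[D]\in\sigma(\Gamma)$. Thus $[D]$ is a
nonnegative rational combination of the $\sigma(w_i)$, and a positive multiple
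of $D$ is linearly equivalent to an effective divisor. That divisor is
numerically trivial, and therefore zero.

(iii) Let $K\subseteq qM$ be a subgroup with a basis which $\sigma$ maps to a
basis of $\Pic(Y)_\Q$. By Proposition \ref{P: descent}, the corresponding Cox
ring is $\bigoplus_{\nu\in K}R[1/h]_\nu$. This is the ring of invariants of
the reductive group $\Hom(M/K,\C^\times)$ in the finitely generated algebra
$R[1/h]$, so it is finitely generated.
\end{proof}

From now on, \emph{let $\theta$ be a generic point for which $J=J(\theta)$ has
the fewest elements}, and let $Y=Y(\theta)$. This is the quotient of Theorem
\ref{T: main}.

\begin{prop}\label{P: criterion}
The following are equivalent:
\smallskip

\noindent (a) $J=\emptyset$, that is, $\sigma$ is an isomorphism;
\smallskip

\noindent (b) $\Gamma$ is linearly isomorphic to $\Eff(Y')$ for some GIT
quotient $Y'$ of $X$;
\smallskip

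\noindent (c) $\Gamma_1\cap\cdots\cap\Gamma_r$ has nonempty interior.
\smallskip

\noindent They hold if there is a movable chamber.
\end{prop}

\begin{proof}
Both (a) and (c) say that some generic point lies in every $\Gamma_i$. This is
the case for a generic point of a movable chamber. By Theorem \ref{T: MDS},
(a) implies (b).

Assume (b), with $Y'=Y(\eta)$. Choose a generic $\theta'$ so close to $\eta$
that it avoids the finitely many closed cones $\cone(w_i\mid i\in I)$ which do
not contain $\eta$. Then $X^{ss}(\theta')\subseteq X^{ss}(\eta)$ by
\eqref{E: ss}. The induced morphism $Y(\theta')\to Y'$ is dominant, hence
surjective, so pull-back along it is injective on numerical classes. By
Theorem \ref{T: MDS},
\begin{align*}
\dim M_\R=\dim\Eff(Y')\leq\dim N^1(Y(\theta'))_\R=\dim M_\R-|J(\theta')|.
\end{align*}
Thus $J(\theta')=\emptyset$, and (a) follows by minimality.
\end{proof}

The next statement is immediate from Proposition \ref{P: descent} if
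$J=\emptyset$. The argument is needed only for the pairs for which the theorem
of \cite{S14} fails.

\begin{prop}\label{P: universal}
The quotient $Y$ is universal.
\end{prop}

\begin{proof}
Let $L=L_\nu$. If $\nu\notin\Gamma$ and $\dim Y>0$, take for $L_0$ the inverse
of an ample line bundle. Now let $\nu\in\Gamma$. We first remove the fixed
part. Let $a_i\in\Q_{\geq 0}$ be the minimum of the coordinate $b_i$ on the
rational polyhedron $\{b\in\R^r_{\geq 0}\mid\sum_l b_lw_l=\nu\}$, and put
$\nu':=\nu-\sum_i a_iw_i$. A point at which the $i$-th minimum is attained
shows that $\nu'\in\Gamma_i$, for every $i$. Choose $m\geq 1$ with
$ma\in\Z^r$ and $m\nu'\in qM$, and let $k$ be a positive multiple of $m$.
Every monomial of degree $k\nu$ is divisible by $f^{ka}$, so
$R_{k\nu}=f^{ka}R_{k\nu'}$. By Proposition \ref{P: descent}, we can take
$L_0=\sL_{m\nu'}$ once we know that $R_{k\nu'}=R[1/h]_{k\nu'}$.

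The space $R[1/h]_{k\nu'}$ is spanned by the Laurent monomials $f^b$ of degree
$k\nu'$ with $b_i\geq 0$ for $i\notin J$. Suppose that one of them has a
negative exponent. Write the interior point $\theta$ of $\Gamma$ as
$\sum_i t_iw_i$ with all $t_i>0$, and let $c>0$ be the least number with
$b+ct\in\R_{\geq 0}^r$. Then $b_j+ct_j=0$ for some $j$, and $j\in J$ because
$b_j<0$. Hence
\begin{align*}
\eta:=k\nu'+c\theta\in\Gamma_j.
\end{align*}
Since also $\nu'\in\Gamma_j$, the span of $\Gamma_j$ contains $\theta$, and so
equals $M_\R$. Generic points are therefore dense in $\Gamma_j$. For
$i\notin J$, the point $\theta$ is interior to $\Gamma_i$ and
$\nu'\in\Gamma_i$, so $\eta$ is interior to $\Gamma_i$. A generic
$\theta'\in\Gamma_j$ close to $\eta$ thus has
$J(\theta')\subseteq J\setminus\{j\}$, contradicting the choice of $\theta$.
\end{proof}

\section{Global branching laws}

Let $n=\dim Y$, and fix any admissible flag
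$Y=Y_0\supseteq\cdots\supseteq Y_n=\{y\}$: each $Y_i$ is a normal irreducible
subvariety of codimension $i$ which is smooth at $y$. Successive general
hyperplane sections, followed by a general point of the resulting curve, give
such a flag. The flag defines a surjective valuation
$v:\C(Y)^\times\to\Z^n$ which takes exactly $\dim U$ values on the nonzero
elements of each finite-dimensional subspace $U\subseteq\C(Y)$
(\cite[\S 1.1]{LM09}). Using a trivialization near $y$, one evaluates $v$ on
nonzero sections of line bundles. The \emph{global Okounkov body}
$\Delta_{Y_\bullet}(Y)\subseteq\R^n\times N^1(Y)_\R$ is the closed convex cone
generated by the points $(v(t),[A])$, where $t$ is a nonzero section of a line
bundle $A$ on $Y$.

For $0\neq s\in R_\nu$, the power $s^q$ is a section of $\sL_{q\nu}$, and we
set $v(s):=v(s^q)/q$. This is additive on products, so
\begin{align*}
S:=\{(v(s),\nu)\mid\nu\in M,\ 0\neq s\in R_\nu\}
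\subseteq\tfrac1q\Z^n\times M
\end{align*}
is a monoid. Let $\Lambda=S-S$ be the lattice, and $\Delta$ the closed convex
cone, which it generates. The projection $p$ to $M_\R$ maps $\Delta$ onto
$\Gamma=\cone(w_1,\ldots,w_r)$. We write
$S_\nu,\Lambda_\nu,\Delta_\nu\subseteq\R^n$ for the fibres over $\nu$.

If $s,t\in R_\nu$ are nonzero, then $s/t=st^{q-1}/t^q$ is a rational function
on $Y$, and $v(s/t)=v(s)-v(t)$. Every element of $\C(Y)^\times$ is such a
quotient, with $\nu$ a multiple of $\theta$. It follows that $\Lambda_0=\Z^n$
and that, for all $\nu\in M$,
\begin{align}
|S_\nu|=\dim R_\nu\quad\text{and}\quad
\Lambda_\nu\text{ is a coset of }\Z^n.\label{E: fibres}
\end{align}
In particular, $\Delta$ has nonempty interior in $\R^n\times M_\R$.

\begin{prop}\label{P: okounkov}
The closure of $(\id\times\sigma)(\Delta)$ is $\Delta_{Y_\bullet}(Y)$.
\end{prop}

\begin{proof}
For $0\neq s\in R_\nu$, the image of $q\cdot(v(s),\nu)$ is
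$(v(s^q),[\sL_{q\nu}])$, which lies in $\Delta_{Y_\bullet}(Y)$. Conversely,
let $t$ be a nonzero section of a line bundle $A$. By Theorem \ref{T: MDS},
$A^m\cong\sL_\nu$ for some $m\geq 1$ and $\nu\in qM$. By Proposition
\ref{P: descent}, $t^mh^{ql}\in R$ for large $l$. Since $h^q$ is a section
without zeros on $Y$, the corresponding point of $S$ is mapped to
$m\cdot(v(t),[A])$.
\end{proof}

\begin{lemma}[Khovanskii]\label{L: khovanskii}
If $C$ is the cone generated by finitely many points $s_1,\ldots,s_m\in S$,
then $(z+C)\cap\Lambda\subseteq S$ for some $z\in S$.
\end{lemma}

\begin{proof}
The set $F:=\Lambda\cap\sum_i[0,1]s_i$ is finite, and taking integer parts of
coefficients shows that $C\cap\Lambda\subseteq F+S$. Write each point of $F$
as a difference of two points of $S$, and let $z$ be the sum of the subtracted
points. Then $z+F\subseteq S$.
\end{proof}

\begin{thm}\label{T: volume}
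For every rational interior point $\nu$ of $\Gamma$, we have
$0<\Vol_n(\Delta_\nu)<\infty$ and
\begin{align*}
\lim_{k\to\infty,\ k\nu\in M}\frac{\dim R_{k\nu}}{k^n}=\Vol_n(\Delta_\nu).
\end{align*}
\end{thm}

\begin{proof}
By convexity, $p$ maps the interior of $\Delta$ onto that of $\Gamma$. Hence
$\Delta_\nu$ has interior points, and $(x,\nu)$ is interior to $\Delta$ for
each such point $x$. Let $P$ be a polytope in the interior of $\Delta_\nu$.
The convex set $\cone(S)$ has the same interior as its closure $\Delta$, so
finitely many points of $S$ generate a cone $C$ whose interior contains
$P\times\{\nu\}$. With $z$ as in Lemma \ref{L: khovanskii}, we have
$k(P\times\{\nu\})\subseteq z+C$ for large $k$. For such $k$ with
$k\nu\in M$,
\begin{align*}
kP\cap\Lambda_{k\nu}\subseteq S_{k\nu}\subseteq
k\Delta_\nu\cap\Lambda_{k\nu}.
\end{align*}
If $Q\subseteq\R^n$ is compact and convex, then $kQ$ contains
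$k^n\Vol_n(Q)+o(k^n)$ points of any coset of $\Z^n$, uniformly in the coset.
Using \eqref{E: fibres} and the first inclusion, and letting $P$ exhaust the
interior of $\Delta_\nu$, we obtain
\begin{align*}
\Vol_n(\Delta_\nu)\leq\liminf_{k\nu\in M}k^{-n}\dim R_{k\nu}.
\end{align*}
The right hand side is finite, since
$\dim R_{k\nu}\leq\dim H^0(Y,\sL_{k\nu})=O(k^n)$ for $k\nu\in qM$. The closed
convex set $\Delta_\nu$ thus has interior points and finite volume, so it is
compact. The second inclusion now bounds the upper limit by
$\Vol_n(\Delta_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Part (i) is Theorem \ref{T: volume}. The first assertion of (ii) follows from
Theorem \ref{T: MDS} and Proposition \ref{P: okounkov}. Under the condition in
(ii), the map $\sigma$ is an isomorphism by Proposition \ref{P: criterion}, so
that $(\id\times\sigma)(\Delta)$ is closed and equals
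$\Delta_{Y_\bullet}(Y)$. Part (iii) follows from Theorem \ref{T: MDS} and
Proposition \ref{P: universal}.
\end{proof}

\begin{rem}
Since $\Delta$ is convex, the Brunn--Minkowski inequality shows that
$\nu\mapsto\log\Vol_n(\Delta_\nu)$ is concave on the interior of $\Gamma$. The
log-concavity of asymptotic multiplicities (cf.\ \cite{Ok96}, \cite{S14})
therefore follows for all pairs $(G,G')$, whether or not $\sigma$ is
injective.
\end{rem}

\end{document}
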